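\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\var}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\title[Sharp semiclassical rates for the Hartree dynamics]{Sharp Rates in the Strong Semiclassical Limit of the Hartree Dynamics with Coulomb Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Wigner function of a solution of the three-dimensional Hartree equation with the corresponding solution of the Vlasov equation. For the Coulomb interaction, attractive or repulsive, and compactly supported classical data of class $C^s$, $0<s\le3$, the $L^2$ error produced by the dynamics on any bounded time interval is $O(\hbar^{2s/3})$. The exponent is sharp for every $s$, and $\hbar^2$ cannot be improved for smooth data. No regularity is required of the quantum state. For regular interactions the same rates hold in the Besov scale, which contains characteristic functions.

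The proof combines a stability estimate in a negative Sobolev norm with two uses of velocity averaging.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
Let $\var=\hbar\in(0,1]$ and $p=-i\var\nabla$. To a function $h(x,k)$ on $\R^3\times\R^3$ we associate the Weyl operator $\Op(h)$ and the density $\rho_h$:
\[
\Op(h)(x,y)=\frac1{(2\pi\var)^3}\int h\Big(\frac{x+y}2,k\Big)e^{ik\cdot(x-y)/\var}dk,\qquad \rho_h(x)=\int h(x,k)\,dk .
\]
Given a pair potential $\phi$, the Hartree equation for $\gamma(t)=\Op(f(t))\ge0$ is
\begin{equation}\label{hartree}
i\var\pa_t\gamma=[\tfrac12p^2+V_f,\gamma],\qquad V_f=\phi*\rho_f,\qquad \gamma(0)=\gamma_0=\Op(f_0).
\end{equation}
The density matrix is $(2\pi\var)^3\gamma$, and $f$ is its Wigner function. The classical counterpart of \eqref{hartree} is the Vlasov equation
\begin{equation}\label{vlasov}
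\pa_tg+k\cdot\nabla_xg-\nabla V_g\cdot\nabla_kg=0,\qquad V_g=\phi*\rho_g,\qquad g(0)=g_0\ge0 .
\end{equation}
We determine the order in $\var$ of $\|f(t)-g(t)\|_{L^2}$ as a function of the regularity of $g_0$.

\subsection{Physical context and earlier work}
Equations \eqref{hartree} and \eqref{vlasov} describe many particles in a mean-field regime, and the Coulomb potential is the main physical example. Weak convergence of $f$ to $g$ was proved in \cite{LP,MM}. For very smooth potentials and data there are expansions in powers of $\var$ \cite{PP,AKN}.

Our starting point is the theorem of Athanassoulis, Paul, Pezzotti and Pulvirenti \cite{APPP}. For potentials satisfying \eqref{regular} below and $H^3$ data with initial errors $O(\var^\alpha)$, $\alpha\le1$, they obtained $\|f-g\|_{L^2}=O(\var^{2\alpha/7})$. Benedikter, Porta, Saffirio and Schlein \cite{BPSS} reached the rate $\var$ for regular potentials and data, and treated zero-temperature states in a weak topology. Estimates in optimal transport pseudometrics are given in \cite{GP,La,IL}.

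For the Coulomb potential, after \cite{Sa}, Lafleche and Saffirio \cite{LS} proved the rate $\var$ in trace norm and the rates $\var^\nu$, $\nu<3/4$, in $L^2$. The best $L^2$ result known to us is due to Chong, Lafleche and Saffirio \cite{CLS}. They obtained the rate $\var$, which they expected to be optimal, when $g_0$ and $\sqrt{g_0}$ have four derivatives in weighted spaces and $\sqrt{\gamma_0}$ is close to $\Op(\sqrt{g_0})$. The rate $\var^2$ was recently proved in two other settings: by Smith \cite{Sm} for regular kernels near homogeneous equilibria, and by Hadama and Hong \cite{HH}, uniformly in time, for small regular data and $\phi=\pm|x|^{-a}$, $1<a<5/3$.

Here we obtain the rate $\var^2$ for the Coulomb potential and large data, together with the sharp rate at every lower H\"older regularity. The relevant length in phase space is $\var^{2/3}$, the Airy scale familiar from \cite{Be}. It is smaller than the width $\var^{1/2}$ of a coherent state, so the Husimi transform used in \cite{APPP} does not resolve it.

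The proof has three steps.
\begin{enumerate}
\item We compare the linear quantum and classical flows in $H^{-1}$. For $s\le1/2$ the potential is too rough for a direct estimate. We recover one derivative by velocity averaging \cite{GLPS}: half on the density, and half on its integral along trajectories. A gain of this kind appears, in another problem, in \cite{HR}. We exploit it through wave packets and the quadratic approximation of the potential, as in \cite{Ha}.
\item We prove nonlinear stability in a weighted $H^{-1}$ norm, in the spirit of Loeper's classical estimate \cite{Lo}. No bound on $\|\rho_f\|_{L^\infty}$ is needed. Large momenta are controlled through $\sqrt\gamma$, an idea taken from \cite{CLS}.
\item We return to $L^2$. For $s<1$ we use a quantitative form of the fact that weak convergence and convergence of norms imply strong convergence.
\end{enumerate}

\subsection{Notation}
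We write $z=(x,k)$, with dual variables $(\xi,\eta)$, and $\la y\ra=(1+|y|^2)^{1/2}$. A hat denotes the Fourier transform in $x$, and $\check h(x,\eta)=\int e^{ik\cdot\eta}h(x,k)dk$. We normalize the trace by $\tr=(2\pi\var)^3\mathrm{Tr}$ and put $\|\Gamma\|_2^2=\tr\Gamma^*\Gamma$, so that $\|\Op(h)\|_2=\|h\|_{L^2}$. The density of an operator $\Gamma$ is $\rho_\Gamma$, defined by $\int Y\rho_\Gamma=\tr(Y\Gamma)$.

For non-integer $s$, $C^s$ is the H\"older space and $B^s=B^s_{2,\infty}$. For integer $s$ we set $C^s=W^{s,\infty}$ and $B^s=H^s$. The Littlewood--Paley projections in $x$ are $P_N$, $N=1,2,4,\dots$, and $P_{\le N}$ is a smooth projection on $|\xi|\le2N$. Throughout,
\[
\lambda=\var^{2/3}.
\]
Fix a real $\kappa\in C_c^\infty(\R^6)$ whose Fourier transform is $1+O(|\zeta|^{10})$, and let $h_\ell=h*\ell^{-6}\kappa(\cdot/\ell)$ for $0<\ell\le1$. If $h$ is bounded in $B^s$, $0<s\le3$, then
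\begin{equation}\label{moll}
\|h-h_\ell\|_{H^{-a}}\le C\ell^{s+a}\quad(a=0,1),\qquad \|h_\ell\|_{H^i}\le C(1+\ell^{s-i})\quad(i=0,1,\dots).
\end{equation}
Constants $C$ depend only on $\phi$ and on the parameters $s,M,T$ of the theorems.

\subsection{Organization of the paper}
The results are stated in Section \ref{s:main}. Sections \ref{s:wigner} and \ref{s:vlasov} contain the quantum and classical estimates, and Section \ref{s:linear} compares the two linear flows. The upper bounds are proved in Sections \ref{s:proof} and \ref{s:regular}, and the lower bound in the Appendix.

\section{The main results}\label{s:main}

\subsection{Statement of the results}
Let $0<s\le3$ and $M,T>0$. The data $\gamma_0$ and $g_0$ may both depend on $\var$. Put
\[
m_0=\tr(\mathbf 1_{|p|>M}\gamma_0),\qquad
\sigma=\begin{cases}1+s,&0<s\le1,\\ 2,&1\le s\le2,\\ s,&2\le s\le3.\end{cases}
\]

\begin{teo}\label{main}
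Let $\phi(x)=\pm1/(4\pi|x|)$. Assume that
\begin{itemize}
\item $g_0\ge0$ is supported in $\{|z|\le M\}$ and $\|g_0\|_{C^s}\le M$;
\item $0\le\gamma_0\le M$ and $\tr((1+p^2)\gamma_0)\le M$.
\end{itemize}
Set $\delta=\|f_0-g_0\|_{H^{-1}}+m_0^{1/2}$. Then, for $0\le t\le T$,
\begin{align}
\|f(t)-g(t)\|_{L^2}&\le C\big(\var^{2s/3}+\|f_0-g_0\|_{L^2}+\delta^{s/\sigma}\big),\label{mainL2}\\
\|\rho_f(t)-\rho_g(t)\|_{H^{-1}}&\le C\big(\var^{2\sigma/3}+\delta\big).\label{mainrho}
\end{align}
In particular, for $s=3$,
$\|f(t)-g(t)\|_{L^2}\le C(\var^2+\|f_0-g_0\|_{L^2}+m_0^{1/2})$.
\end{teo}

\begin{teo}\label{sharp}
For every $0<s\le3$ and either sign of $\phi$, there are $M,c,t_0>0$ and a family of data satisfying the hypotheses of Theorem \ref{main} such that, for all small $\var$,
\[
\|f_0-g_0\|_{L^2}+m_0^{1/2}\le C\var^4,\qquad \|f(t_0)-g(t_0)\|_{L^2}\ge c\,\var^{2s/3}.
\]
For $s=3$ the family $g_0$ can be taken bounded in $C^n$ for every $n$.
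\end{teo}

The potentials of \cite{APPP} are real and even, and satisfy
\begin{equation}\label{regular}
\phi\in H^1(\R^3),\qquad\int(1+|\xi|^4)|\hat\phi(\xi)|\,d\xi<\infty .
\end{equation}
For them, less is needed of the data.

\begin{teo}\label{reg}
Assume \eqref{regular}, and also $\phi\in H^2$ if $s<1$. Let $g_0\ge0$ be supported in $\{|k|\le M\}$, with $\|g_0\|_{L^1}+\|g_0\|_{B^s}\le M$. Let $\gamma_0\ge0$ and $\tr\gamma_0\le M$. Then, for $0\le t\le T$,
\[
\|f(t)-g(t)\|_{L^2}\le C\Big(\var^{2s/3}+\|f_0-g_0\|_{L^2}+\big(\|f_0-g_0\|_{H^{-1}}+m_0\big)^{\min(s,1)}\Big).
\]
\end{teo}

\noindent\textbf{Remarks.}
\begin{itemize}
\item Under the hypotheses of \cite[Theorem 2.1]{APPP} we have $s=3$ and $m_0=O(\var^\alpha)$. Theorem \ref{reg} therefore replaces $\var^{2\alpha/7}$ by $\var^\alpha$, and allows any $\alpha\le2$. The assumptions made there on the $H^3$ norm, the $L^1$ norm and the energy of $f_0$ are not needed.
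\item The characteristic function of a smooth bounded domain lies in $B^{1/2}$. For such zero-temperature data the dynamical error in Theorem \ref{reg} is $O(\var^{1/3})$.
\item The left sides above are also the distances $\|\gamma-\Op(g)\|_2$.
\end{itemize}

\subsection{Remarks on the initial data and regularity assumptions}
\begin{rem}
Admissible quantum data exist for every $g_0$ in Theorem \ref{main}, after enlarging $M$: take the mixture of coherent states $f_0=g_0*(\pi\var)^{-3}e^{-|z|^2/\var}$. Then \eqref{mainL2} gives $O(\var^{\min(s,2)/2})$, which is also the bound on the initial error. The order $\var$ found for such data comes from their preparation. The Appendix constructs positive operators with much smaller initial error.
\end{rem}

\begin{rem}
Unlike \cite{CLS}, we assume compact support in Theorem \ref{main}, and we do not track the growth of $C$ in $T$. For the Coulomb potential and discontinuous $g_0$ our result is only conditional; see Remark \ref{patch}.
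\end{rem}

\section{The Hartree dynamics in the Wigner picture}\label{s:wigner}

For bounded $\phi$, equation \eqref{hartree} is globally well posed in the trace class \cite{BDF}. For the Coulomb potential it is globally well posed for data of finite kinetic energy, the energy is conserved, and $V_f$ is bounded for fixed $\var$ \cite{BM,IZL}. In both cases $\gamma(t)=U(t)\gamma_0U(t)^*$ with $U(t)$ unitary.

For $0\le\Gamma\le M$, the Lieb--Thirring inequality \cite{LT} reads $\int\rho_\Gamma^{5/3}\le C\tr(p^2\Gamma)$. By interpolation with $L^1$,
\begin{equation}\label{LT}
\|\rho_\Gamma\|_{H^{-1}}\le C\|\rho_\Gamma\|_{L^{6/5}}\le C(\tr\Gamma)^{7/12}(\tr p^2\Gamma)^{1/4}.
\end{equation}
The Coulomb energy is bounded by $C\|\rho_f\|_{L^{6/5}}^2$. Hence, in the setting of Theorem \ref{main} and for both signs,
\begin{equation}\label{apriori}
0\le\gamma(t)\le M,\qquad\tr((1+p^2)\gamma(t))+\|f(t)\|_{L^2}+\|\rho_f(t)\|_{H^{-1}}\le C.
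\end{equation}

Let $\Theta_\var[V]h$ be the symbol of $\frac i\var[V,\Op(h)]$, that is,
\begin{equation}\label{theta}
(\Theta_\var[V]h)^\vee(x,\eta)=i\int_{-1/2}^{1/2}\eta\cdot\nabla V(x+\theta\var\eta)\,d\theta\ \check h(x,\eta).
\end{equation}
Then $\Theta_0[V]=-\nabla V\cdot\nabla_k$. We put $Q[V]=\Theta_\var[V]-\Theta_0[V]$. The equation
\begin{equation}\label{wigner}
\pa_th+k\cdot\nabla_xh+\Theta_\var[V]h=0
\end{equation}
preserves the $L^2$ norm. It is the Wigner equation for $\var>0$ and the Liouville equation for $\var=0$, and $f$ solves it with $V=V_f$. From \eqref{theta}, for $a=0,1$,
\begin{equation}\label{easy}
\begin{aligned}
\|\Theta_\var[V]h\|_{H^{-a}}&\le C\|\nabla V\|_{L^\infty}\|\nabla_k^{1-a}h\|_{L^2},\\
\|Q[V]h\|_{H^{-a}}&\le C\var^2\|\nabla^3V\|_{L^\infty}\|\nabla_k^{3-a}h\|_{L^2}.
\end{aligned}
\end{equation}

For a function $\chi(k)$ put $\chi_\pm=\chi(k\pm\var\xi/2)$. The symbol of $\chi(p)\Op(h)\chi(p)$ has Fourier transform $\chi_+\chi_-\hat h(\xi,k)$, and that of $[V,\chi(p)]$ has Fourier transform $(\chi_--\chi_+)\hat V(\xi)$. In particular
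\begin{equation}\label{HScomm}
\var^{-1}\|[V,\chi(p)]\|_2\le C\|\nabla V\|_{L^2}\|\nabla\chi\|_{L^2}.
\end{equation}
In the Coulomb case we split $W=\phi*\varrho$ into its parts $W_1$ and $W_2$ with frequencies $|\xi|\le1$ and $|\xi|>1$. Then
\begin{equation}\label{split}
\|\nabla W_1\|_{L^\infty}+\|\xi\hat W_1\|_{L^1}+\|\nabla W_2\|_{L^2}\le C\|\varrho\|_{H^{-1}}.
\end{equation}

We need versions of \eqref{easy} in which the potential is measured in $L^2$.

\begin{lemma}\label{taylor}
For $F\in C^2(\R^3)$, $R>0$ and $3/2<q\le2$,
\[
\sup_{|y|\le R}|F(y)-F(0)-\nabla F(0)y|\le C_qR^2\Big(\frac1R\int_{|y|\le R}|\nabla^2F|^q\frac{dy}{|y|^2}\Big)^{1/q}.
\]
\end{lemma}
\begin{proof}
By scaling take $R=1$. Let $P$ be the affine function such that $F-P$ and $\nabla(F-P)$ have mean zero on the unit ball. The Poincar\'e and Sobolev inequalities give $\sup|F-P|\le C\|\nabla^2F\|_{L^q}$ on that ball. The potential estimate for a function minus its mean gives $|\nabla F(0)-\nabla P|\le C\int_{|y|\le1}|\nabla^2F||y|^{-2}dy$. Apply H\"older's inequality for the finite measure $|y|^{-2}dy$.
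\end{proof}

\begin{lemma}[Rough potentials]\label{rough}
Let $h$ be smooth and supported in a fixed ball, let $V$ be smooth, and let $W=\phi*\varrho$ with $\phi$ the Coulomb potential. Then, for $a=0,1$,
\begin{align}
\|Q[V]h\|_{H^{-a}}&\le C\var^2\|\nabla^3V\|_{L^2}\|\nabla^{3-a}h\|_{L^\infty},\label{Qrough}\\
\|\Theta_\var[W]h\|_{L^2}&\le C\|\varrho\|_{H^{-1}}\sum_{i=0}^4\var^{i/2}\|\nabla^{1+i}h\|_{L^\infty}.\label{Trough}
\end{align}
\end{lemma}
\begin{proof}
Let $\mathsf M$ be the Hardy--Littlewood maximal operator. Apply Lemma \ref{taylor} to $\nabla V(x+\cdot)$ with $q=7/4$. The linear term integrates to zero in $\theta$, so
\[
|(Q[V]h)^\vee|\le C\var^2|\eta|^3\big(\mathsf M|\nabla^3V|^q\big)^{1/q}(x)\,|\check h(x,\eta)|.
\]
The maximal theorem in $L^{8/7}$ gives \eqref{Qrough}.

In \eqref{Trough}, $W_1$ is covered by \eqref{easy}. For $W_2$ put $u=\nabla_kh$ and translate $x$ in \eqref{theta}. It suffices to bound $\int|\check u(x-\theta\var\eta,\eta)|^2d\eta$ uniformly in $x$ and $\theta$. Use the Sobolev inequality on the ball of radius $\sqrt\var$ about $x-\theta\var\eta$. On that ball $\la(y-x)/\sqrt\var\ra\le C\la\sqrt\var\eta\ra$, so
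\[
|\check u(x-\theta\var\eta,\eta)|^2\le C\var^{-3/2}\int\Big\la\frac{y-x}{\sqrt\var}\Big\ra^{-4}\la\sqrt\var\eta\ra^4\sum_{i\le2}\var^i|\nabla_y^i\check u(y,\eta)|^2dy .
\]
Integrate first in $\eta$, using Plancherel's theorem, and then in $y$.
\end{proof}

Let $\Lambda=(1+p^2)^{-1}$. Define $\|\psi\|_{\cH}$ as the $H^1$ norm of the symbol of $\Lambda^{-1}\Op(\psi)\Lambda^{-1}$, and let $\|\cdot\|_{\cH'}$ be the dual norm. Derivatives of symbols correspond to commutators with $\nabla$ and $x/(i\var)$. Therefore multiplication by an operator $D$, on either side, is bounded on $H^1$ whenever $D$, $[\nabla,D]$ and $\var^{-1}[x,D]$ are bounded. Taking $D=\Lambda$ gives
\[
\|\psi\|_{H^1}\le C\|\psi\|_{\cH},\qquad\|h\|_{\cH'}\le C\|h\|_{H^{-1}}.
\]

\begin{lemma}[Bounded states]\label{pauli}
If $\gamma=\Op(f)$ satisfies \eqref{apriori} and $W=\phi*\varrho$ with $\phi$ the Coulomb potential, then
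$|\la f,\Theta_\var[W]\psi\ra|\le C\|\varrho\|_{H^{-1}}\|\psi\|_{\cH}$.
\end{lemma}
\begin{proof}
Again $W_1$ is covered by \eqref{easy}. Write $\Op(\psi)=\Lambda\Psi\Lambda$, so that
\[
[W_2,\Lambda\Psi\Lambda]=\Lambda[W_2,\Psi]\Lambda+[W_2,\Lambda]\Psi\Lambda+\Lambda\Psi[W_2,\Lambda].
\]
By \eqref{HScomm} and $\gamma\le M$, the last two terms contribute at most $C\|\nabla W_2\|_{L^2}\|\Psi\|_2$. For the first we use the pointwise inequality (see \cite{Haj})
\[
|W_2(x)-W_2(y)|\le C|x-y|(w(x)+w(y)),\qquad w=\mathsf M|\nabla W_2|.
\]
The Cauchy--Schwarz inequality for kernels gives
\[
\var^{-1}|\tr(\Lambda\gamma\Lambda[W_2,\Psi])|\le C\|w\Lambda\gamma\Lambda\|_2\,\|\var^{-1}[x,\Psi]\|_2\le C\|w\Lambda\|_2\|\psi\|_{\cH}.
\]
Finally $\|w\Lambda\|_2=\|w\|_{L^2}\|\la k\ra^{-2}\|_{L^2}\le C\|\nabla W_2\|_{L^2}$.
\end{proof}

\begin{lemma}[Sobolev regularity]\label{sob}
Let $\var\le\mu\le1$. Suppose that $\|\nabla V\|_{L^\infty}\le C$ and $\|\nabla^{2+i}V\|_{L^\infty}\le C_i\mu^{-i}$ for $i\ge0$, uniformly on $[0,T]$. Then the Wigner and Liouville flows, forward and backward, are uniformly bounded for the norms
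\[
\|\psi\|_{L^2}+\sum_{i=1}^nL^{i-1}\|\nabla^i\psi\|_{L^2}\qquad(n\ge1,\ 0<L\le\mu),
\]
and hence on $H^{-1}$. For a given $n$, only derivatives of $V$ of order $2,\dots,n+1$ are used. The Wigner flow is also uniformly bounded on $\cH$.
\end{lemma}
\begin{proof}
Differentiating \eqref{wigner} and using \eqref{easy}, we get
\[
\frac d{dt}\|\nabla^i\psi\|_{L^2}\le C\sum_{j=1}^i\mu^{1-j}\|\nabla^{i-j+1}\psi\|_{L^2}.
\]
Multiply by $L^{i-1}$ and apply Gronwall's lemma. The $H^{-1}$ bound follows by duality.

The operator $\Psi=\Lambda^{-1}\Op(\psi)\Lambda^{-1}$ solves
\[
\pa_t\Psi+\tfrac i\var[\tfrac12p^2+V,\Psi]=D\Psi+\Psi D^*,\qquad D=(-2\nabla V\cdot p+i\var\Delta V)\Lambda .
\]
Since $\var\le\mu$, the operators $D$, $[\nabla,D]$ and $\var^{-1}[x,D]$ are uniformly bounded. The $H^1$ estimate and Duhamel's formula finish the proof.
\end{proof}

\section{Vlasov evolution}\label{s:vlasov}

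In this section and the next two we work under the hypotheses of Theorem \ref{main}.

A bounded, nonnegative, compactly supported datum generates a unique global solution of the Vlasov--Poisson equation with bounded density. On $[0,T]$ its support stays in a ball depending only on $T$ and on the size and support of the datum \cite{Pf,Sc,LPe,Lo}. The force is then bounded and log-Lipschitz, so the flow, $g$ and $\rho_g$ are H\"older continuous. By Schauder estimates the force is Lipschitz, hence so is the flow, and $g\in C^{\min(s,1)}$. Repeating this step gives
\begin{equation}\label{greg}
\|g(t)\|_{C^s}+\|\nabla V_g(t)\|_{C^{\max(s,1)}}\le C .
\end{equation}

Put $\rho_\mu=P_{\le1/\mu}\rho_g$ and $V_\mu=\phi*\rho_\mu$. Then $V_\mu$ satisfies the bounds of Lemma \ref{sob}, and
\begin{equation}\label{rhomu}
\|\rho_g(t)-\rho_\mu(t)\|_{H^{-1}}\le C\mu^{1+s}.
\end{equation}
Let $\Phi_t=(X_t,K_t)$ be the Hamiltonian flow of $V_\mu$. By \eqref{greg} and Gronwall's lemma, $\|\nabla^i\Phi_t^{\pm1}\|_{L^\infty}\le C(1+\mu^{\max(s,1)-i})$ for $i\ge1$. For $\ell\le\mu$ the chain rule gives
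\begin{equation}\label{gell}
\|\nabla^i(g_{0,\ell}\circ\Phi_t^{-1})\|_{L^\infty}\le C(1+\ell^{s-i}),
\end{equation}
and these functions are supported in a fixed ball.

The next lemma is proved by the multiplier method of \cite{JLT,AL}. We give the proof because we need the full half derivative for a force that is only Lipschitz.

\begin{lemma}[Averaging]\label{avg}
Let $h$ be supported in a fixed ball and solve $\pa_th+k\cdot\nabla_xh+F(t,x)\cdot\nabla_kh=0$ on $[0,T]$, with $\|\nabla F\|_{L^\infty}\le C$. Let $0\le\alpha<1$, and assume $\|h(t)\|_{L^2}\le1$ and $\|h(t,\cdot+w)-h(t)\|_{L^2}\le2|w|^\alpha$. Then
\[
\|P_N\rho_h\|_{L^2([0,T]\times\R^3)}\le CN^{-1/2-\alpha}.
\]
\end{lemma}
\begin{proof}
We may assume $N\ge2$. Let $\mathcal F$ be the Fourier transform in $z$. Choose a real even $\varphi\in C_c^\infty(\R^6\setminus\{0\})$ equal to $1$ on $\{1/2\le|\xi|\le2,\ |\eta|\le1\}$, and let $v=\varphi(D/N)h=\Gamma_N*h$. Since $\int\Gamma_N=0$, we have $\|v\|_{L^2}\le CN^{-\alpha}$. The field $b=(k,F)$ is Lipschitz and divergence free, so
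\[
(\pa_t+b\cdot\nabla)v=\int(b(z)-b(z'))\cdot\nabla\Gamma_N(z-z')\,(h(z')-h(z))\,dz' .
\]
The right side is also $O(N^{-\alpha})$ in $L^2$.

Consider the multiplier $\mathfrak m=\xi\cdot\eta/(N\la\eta\ra)$, which is bounded on the support of $\mathcal Fv$. The commutator $[k\cdot\nabla_x,\mathfrak m(D)]$ has symbol $-\xi\cdot\nabla_\eta\mathfrak m$, and
\[
\xi\cdot\nabla_\eta\mathfrak m\ge N^{-1}|\xi|^2\la\eta\ra^{-3}.
\]
Since $\mathfrak m$ is linear in $\xi$,
\[
\|[F\cdot\nabla_k,\mathfrak m(D)]v\|_{L^2}\le CN^{-1}\|\nabla F\|_{L^\infty}\|\nabla_kv\|_{L^2}\le C\|v\|_{L^2}.
\]
Integrating $\frac d{dt}\la v,\mathfrak m(D)v\ra$ over $[0,T]$, we find
\[
\int_0^T\!\!\int_{N/2\le|\xi|\le2N}\int_{|\eta|\le N}\la\eta\ra^{-3}|\mathcal Fh|^2\,d\eta\,d\xi\,dt\le CN^{-1-2\alpha}.
\]
Because $h$ has compact support, $\hat\rho_h(\xi)=\int\mathcal Fh(\xi,\eta)\zeta(\eta)d\eta$ for a fixed Schwartz function $\zeta$. The region $|\eta|\le N$ is controlled by the last estimate, and the rest is $O(N^{-2})$ in $L^2$.
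\end{proof}

We use the lemma twice. Applied to $g$, it gives
\begin{equation}\label{avg1}
\|P_N\rho_g\|_{L^2_{t,x}}\le CN^{-1/2-\alpha},\qquad\alpha=\min(s,3/4).
\end{equation}
By Bernstein's inequality and \eqref{avg1}, uniformly in $\mu$,
\begin{equation}\label{Vbounds}
\int_0^T\|\xi\hat V_\mu\|_{L^1}dt\le C,\qquad
\|\nabla^3V_\mu\|_{L^2_{t,x}}\le\begin{cases}C,&s>1/2,\\ C\mu^{s-1/2}\log(2/\mu),&s\le1/2.\end{cases}
\end{equation}

For the second use, let $\cB\subset\R^6$ be a fixed ball and $h_0\in L^2(\cB)$. With $h=h_0\circ\Phi_t^{-1}$ we have $\int h_0(z_0)W(t,X_t(z_0))dz_0=\int W\rho_h\,dx$. The lemma with $\alpha=0$ and duality give
\[
\Big\|\int_0^t(P_NW)(t',X_{t'}(z_0))\,dt'\Big\|_{L^2(\cB)}\le CN^{-1/2}\|P_NW\|_{L^2_{t,x}}.
\]
Take $W=\nabla^3V_\mu(t,\cdot+y)$. By \eqref{avg1} the right side is $O(N^{-\alpha})$, which is summable. Thus
\begin{equation}\label{avg2}
\tilde V(t,z_0,y)=\int_0^tV_\mu(t',X_{t'}(z_0)+y)\,dt'\quad\text{satisfies}\quad
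\sup_{t,y}\|\nabla_y^3\tilde V(t,\cdot,y)\|_{L^2(\cB)}\le C .
\end{equation}
As a consequence,
\begin{equation}\label{H2}
\|\nabla^2\Phi_t\|_{L^2(\cB)}\le C .
\end{equation}
Indeed, the second variational equation gives
\[
\nabla^2\Phi_t=-\nabla\Phi_t\int_0^t(\nabla\Phi_{t'})^{-1}\Big(0,\ \pa_{t'}\nabla_y^3\tilde V(t',z_0,0)[\nabla X_{t'},\nabla X_{t'}]\Big)dt'.
\]
The matrices $(\nabla\Phi_{t'})^{\pm1}$ are bounded and Lipschitz in time, so \eqref{H2} follows from \eqref{avg2} after an integration by parts in $t'$.

\section{Comparison of the linear flows}\label{s:linear}

From now on we fix
\[
\mu=\lambda\ \text{ if } s>1/2,\qquad\mu=\var^{1/2}=\lambda^{3/4}\ \text{ if } s\le1/2,\qquad V=V_\mu .
\]
Then
\begin{equation}\label{cut}
\int_0^T\|\rho_g-\rho_\mu\|_{H^{-1}}dt\le C\lambda^{1+s}.
\end{equation}
For $s>1/2$ this is \eqref{rhomu}. For $s\le1/2$, \eqref{avg1} gives the bound $C\mu^{3/2+s}\le C\lambda^{1+s}$.

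Let $\cU_\var(t)$ and $\cU_0(t)$ be the Wigner and Liouville flows with potential $V$, and let $\cE(t)=\cU_\var(t)-\cU_0(t)$.

\begin{prop}\label{linear}
For $0\le t\le T$, $\|\cU_\var(t)g_0-g(t)\|_{H^{-1}}\le C\lambda^\sigma$.
\end{prop}

For $s\le1/2$ the proof relies on the following lemma.

\begin{lemma}[Wave packets]\label{packets}
Let $s\le1/2$ and $\ell=2^j\lambda\le\lambda^{4/5}$, $j\ge0$. Let $u$ be supported in a fixed ball, with $\|\nabla^iu\|_{L^\infty}\le C_i\ell^{s-i}$ for all $i\ge0$. Then $\|\cE(t)u\|_{L^2}\le C2^{-2j}\ell^s$.
\end{lemma}
\begin{proof}
Put $r=\var/\ell$. Then
\[
\ell\le\sqrt\var=\mu\le r\le1,\qquad r^2/\ell=r^3/\var=2^{-3j}.
\]
Take $\vartheta\in C_c^\infty(\R^6)$ with integral one, and let $u_{z_0}(z)=u(z)\vartheta((z-z_0)/r)$. Then $u=r^{-6}\int_{\cB}u_{z_0}dz_0$ for a fixed ball $\cB$. Fix $t$ and put
\[
n=r^3\ell^s,\qquad e_{z_0}=\cE(t)u_{z_0},\qquad\omega_{z_0}(z)=\la(z-\Phi_t(z_0))/r\ra .
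\]
We claim that, for some function $c$ with $\|c\|_{L^2(\cB)}\le C$,
\begin{equation}\label{claim}
\|e_{z_0}\|_{L^2}\le2^{-3j}n\,c(z_0),\qquad\|\omega_{z_0}^{12}e_{z_0}\|_{L^2}\le Cn .
\end{equation}
Granting this, H\"older's inequality gives $\|\omega_{z_0}^4e_{z_0}\|_{L^2}\le C2^{-2j}n\,c(z_0)^{2/3}$. The flow preserves volume, so $\int\omega_{z_0}(z)^{-8}dz_0\le Cr^6$. By the Cauchy--Schwarz inequality in $z_0$,
\[
\|\cE(t)u\|_{L^2}^2\le Cr^{-6}\int_{\cB}\|\omega_{z_0}^4e_{z_0}\|_{L^2}^2\,dz_0\le C2^{-4j}\ell^{2s},
\]
as required.

To prove \eqref{claim}, let $\mathcal A_t(z)=\Phi_t(z_0)+\nabla\Phi_t(z_0)(z-z_0)$ and $\bar u=u_{z_0}\circ\mathcal A_t^{-1}$. Then $\bar u$ solves both the Liouville and the Wigner equation for the second order Taylor polynomial of $V$ at $X_t(z_0)$. We compare each of the two evolutions with $\bar u$.

\smallskip\noindent\emph{The classical evolution.}
The function $\cU_0(t)u_{z_0}$ is supported where $\omega_{z_0}\le C$, so it satisfies the weighted bound in \eqref{claim}. The difference $(\cU_0(t)u_{z_0}-\bar u)\circ\Phi_t$ is supported in $|z-z_0|\le Cr$ and is bounded by $C\ell^{s-1}|\Phi_t(z)-\mathcal A_t(z)|$. By Taylor's formula its $L^2$ norm is at most $Cn\,(r^2/\ell)\,c_1(z_0)$, where
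\[
c_1(z_0)^2=r^{-6}\int_{|w|\le Cr}\int_0^1|\nabla^2\Phi_t(z_0+\theta w)|^2\,d\theta\,dw .
\]
By \eqref{H2}, $\|c_1\|_{L^2(\cB)}\le C$.

\smallskip\noindent\emph{The quantum evolution: localization.}
Translate phase space by $\Phi_t(z_0)$ and call the new position variable $y$. Let $\cR(t,y)$ be $V(t,X_t(z_0)+y)$ minus its second order Taylor polynomial at $y=0$. For $0\le\nu\le1$ let $U_\nu(t)$ be the propagator of
\[
H_\nu=\tfrac12p^2+\mathcal V_\nu,\qquad\mathcal V_\nu=\tfrac12y\cdot\nabla^2V(t,X_t(z_0))y+\nu\cR .
\]
Let $G$ be the Weyl operator of the translated $u_{z_0}$. The translates of $\cU_\var(t)u_{z_0}$ and $\bar u$ are the symbols of $U_1GU_1^*$ and $U_0GU_0^*$.

Denote by $Z^a$ a product of $|a|$ components of $(y,p)$, and set
\[
\|\varphi\|_{(m)}=\sum_{|a|\le m}r^{-|a|}\|Z^a\varphi\|_{L^2},\qquad\|G\|_{[m]}=\sum_{|a|+|b|\le m}r^{-|a|-|b|}\|Z^aGZ^b\|_2 .
\]
The commutator $\frac i\var[H_\nu,Z^a]$ is a sum of products in which one factor $y_i$ is replaced by $p_i$, or one factor $p_i$ by $-\pa_i\mathcal V_\nu$. Moving the latter to the left produces terms $\var^l(\nabla^{1+l}\mathcal V_\nu)Z^{a'}$ with $|a'|=|a|-1-l$. We have
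\[
|\nabla\mathcal V_\nu|\le C|y|,\qquad\var^l|\nabla^{1+l}\mathcal V_\nu|\le C\var^l\mu^{1-l}\le Cr^{l+1}\quad(l\ge1).
\]
Gronwall's lemma therefore gives
\begin{equation}\label{loc}
\|U_\nu(t)\varphi\|_{(m)}\le C_m\|\varphi\|_{(m)}.
\end{equation}
Applying this on each side of $G$ yields $\|U_\nu GU_\nu^*\|_{[m]}\le C\|G\|_{[m]}$.

On symbols, left and right multiplication by $Z/r$ act as $z/r\pm\frac{i\ell}2J\nabla$, with $J$ the symplectic matrix. Hence $\|G\|_{[m]}\le Cn$. The half sum of the two multiplications is multiplication by $z/r$, and so $\|\omega_{z_0}^{12}\cU_\var(t)u_{z_0}\|_{L^2}\le Cn$. The second bound in \eqref{claim} is proved.

\smallskip\noindent\emph{The quantum evolution: size of the error.}
Let $\tilde\cR(t,y)=\int_0^t\cR(t',y)dt'$. This is the Taylor remainder at $y=0$ of the function $\tilde V(t,z_0,\cdot)$ in \eqref{avg2}. Define
\[
c_2(t,z_0)=\sum_{i\ge0}2^{-i}\Big(\frac1{2^ir}\int_{|y|\le2^ir}|\nabla_y^3\tilde V(t,z_0,y)|^2\frac{dy}{|y|^2}\Big)^{1/2}.
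\]
By \eqref{avg2} and Fubini's theorem, $\|c_2(t,\cdot)\|_{L^2(\cB)}\le C$. Lemma \ref{taylor} with $q=2$ gives
\[
|\nabla\tilde\cR|\le Cc_2r^2\la y/r\ra^3,\qquad|\tilde\cR|\le Cc_2r^3\la y/r\ra^4 .
\]
The Fourier transform of $\tilde\cR$ is supported in $|\xi|\le2/\mu$. So $\nabla^2\tilde\cR$ is the convolution of $\nabla\tilde\cR$ with the gradient of a Schwartz kernel at scale $\mu\le r$, and
\[
\var|\Delta\tilde\cR|\le C\var\mu^{-1}c_2r^2\la y/r\ra^3\le Cc_2r^3\la y/r\ra^3 .
\]

Now $\pa_\nu U_\nu(t)=-\frac i\var U_\nu(t)\int_0^tU_\nu^*\cR\,U_\nu\,dt'$. Since $\tilde\cR$ commutes with $\mathcal V_\nu$, an integration by parts in time gives
\[
\int_0^tU_\nu^*\cR\,U_\nu\,dt'=U_\nu^*(t)\tilde\cR(t)U_\nu(t)-\int_0^tU_\nu^*\Big(\nabla\tilde\cR\cdot p-\frac{i\var}2\Delta\tilde\cR\Big)U_\nu\,dt'.
\]
Use \eqref{loc} and integrate in $\nu$. With $c_3(z_0)=c_2(t,z_0)+\int_0^tc_2(t',z_0)dt'$ we obtain
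\[
\|(U_1-U_0)\varphi\|_{L^2}\le Cc_3\,\frac{r^3}\var\,\|\varphi\|_{(4)}.
\]
Hence $\|U_1GU_1^*-U_0GU_0^*\|_2\le C2^{-3j}n\,c_3$. This proves \eqref{claim} with $c=C(c_1+c_3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Note that $\sigma\le\min(1+s,3)$. Duhamel's formula, Lemma \ref{sob} and \eqref{cut} give
\[
\|\cU_0(t)g_0-g(t)\|_{H^{-1}}\le C\int_0^t\|(\nabla V-\nabla V_g)g\|_{L^2}\le C\lambda^{1+s}.
\]
Also $\|\cE(g_0-g_{0,\lambda})\|_{H^{-1}}\le C\lambda^{1+s}$ by \eqref{moll}. It remains to bound $\cE g_{0,\lambda}$. For $\ell\le\mu$, Duhamel's formula, \eqref{Qrough} and \eqref{gell} give
\begin{equation}\label{direct}
\|\cE g_{0,\ell}\|_{H^{-1}}\le C\var^2\|\nabla^3V\|_{L^2_{t,x}}(1+\ell^{s-2}).
\end{equation}
If $s>1/2$, take $\ell=\lambda$. By \eqref{Vbounds} the right side is at most $C(\lambda^3+\lambda^{1+s})$, and we are done.

Let $s\le1/2$, and let $j_*$ be the largest integer with $2^{j_*}\lambda\le\lambda^{4/5}$. Write
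\[
g_{0,\lambda}=g_{0,2^{j_*}\lambda}+\sum_{0\le j<j_*}u_j,\qquad u_j=g_{0,2^j\lambda}-g_{0,2^{j+1}\lambda}.
\]
By \eqref{direct} and \eqref{Vbounds}, the first term contributes at most
\[
C\lambda^{3+\frac34(s-\frac12)+\frac45(s-2)}\log(2/\lambda)=C\lambda^{\frac{41}{40}+\frac{31}{20}s}\log(2/\lambda)\le C\lambda^{1+s}.
\]
For $u_j$, put $\ell=2^j\lambda$ and $L=2^{j/4}\ell$, so that $L\le\mu$. By Lemma \ref{packets}, the part of $\cE u_j$ with phase space frequencies above $1/L$ has $H^{-1}$ norm at most $CL2^{-2j}\ell^s$.

For the remaining part, take $\psi$ with frequencies at most $1/L$ and $\|\psi\|_{H^1}=1$. By Lemma \ref{sob}, its backward evolutions by both flows have $H^9$ norm at most $CL^{-8}$. The choice of $\kappa$ gives $\|u_j\|_{H^{-9}}\le C\ell^{9+s}$. Hence $|\la\cE u_j,\psi\ra|\le C\ell^{1+s}2^{-2j}$. Altogether
\[
\|\cE u_j\|_{H^{-1}}\le C\lambda^{1+s}2^{j(1+s+\frac14-2)}\le C\lambda^{1+s}2^{-j/4},
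\]
which is summable in $j$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Let $d=\delta+\lambda^\sigma$, so that $d\ge\var^2$. By \eqref{apriori} we may assume that $d$ is smaller than any fixed constant. Set
\[
y(t)=d+\int_0^t\|\rho_f-\rho_g\|_{H^{-1}}dt'.
\]
By \eqref{cut}, $\int_0^t\|\rho_f-\rho_\mu\|_{H^{-1}}\le Cy(t)$.

\medskip\noindent\textbf{The weak norm.}
If $\psi$ is a Schwartz solution of the Wigner equation with potential $V$, then
\[
\frac d{dt}\la f-\cU_\var g_0,\psi\ra=\la f,\Theta_\var[V_f-V]\psi\ra .
\]
Lemmas \ref{pauli} and \ref{sob} give $\|f-\cU_\var g_0\|_{\cH'}\le Cy$. By Proposition \ref{linear},
\begin{equation}\label{weak}
\|f(t)-g(t)\|_{\cH'}\le Cy(t).
\end{equation}

\medskip\noindent\textbf{Large momenta.}
Let $\beta=c_0\log(1/d)$, and define
\[
\omega(k)=\min\big(1,e^{\beta(|k|-R)}\big),\qquad\tau(t)=\|\omega(p)\gamma(t)^{1/2}\|_2 .
\]
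The constants $c_0$ and $R$ are chosen below. Since $\omega(p)$ commutes with $p^2$, Duhamel's formula gives
\[
\tau(t)\le\tau(0)+\int_0^t\var^{-1}\|[V_f,\omega(p)]\gamma^{1/2}\|_2\,dt'.
\]
Write $V_f=V+W_1+W_2$ as in \eqref{split}, with $\varrho=\rho_f-\rho_\mu$. The potential $Y=V+W_1$ has frequencies $|\xi|\le2/\mu$. For these, $\beta\var|\xi|\le C$, and so
\[
|\omega(k+\var\xi)-\omega(k)|\le C\beta\var|\xi|\,\omega(k).
\]
Since $[e^{i\xi\cdot x},\omega(p)]=e^{i\xi\cdot x}(\omega(p)-\omega(p+\var\xi))$, we get
\[
\var^{-1}\|[Y,\omega(p)]\gamma^{1/2}\|_2\le C\beta\|\xi\hat Y\|_{L^1}\tau .
\]
By \eqref{Vbounds}, \eqref{split} and \eqref{apriori}, the time integral of $C\|\xi\hat Y\|_{L^1}$ is bounded by a constant $C_1\ge1$ that does not depend on $R$ or on $c_0\le1$. By \eqref{HScomm} and $\gamma\le M$, the term with $W_2$ is at most $CR\beta^{1/2}\|\rho_f-\rho_\mu\|_{H^{-1}}$.

Choose $c_0=1/(20C_1)$. Then choose $R\ge M+1/c_0$ such that $g$ is supported in $\{|k|\le R\}$ on $[0,T]$. We get $\tau(0)\le m_0^{1/2}+Ce^{-\beta(R-M)}\le Cd$, and Gronwall's lemma yields
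\begin{equation}\label{tail}
\tau(t)\le Cd^{-1/20}\beta^{1/2}y(t)\le Cd^{-1/14}y(t).
\end{equation}

\medskip\noindent\textbf{The density.}
Let $\chi\in C_c^\infty(\R^3)$, $0\le\chi\le1$, be equal to $1$ for $|k|\le R+1$. Write $\chi$ also for $\chi(p)$, and put $\chi'=1-\chi$, $\Pi=\mathbf 1_{|p|\le R}$ and $\Pi'=1-\Pi$. Then
\[
\gamma=\chi\gamma\chi+(\Pi\gamma\chi'+\chi'\gamma\Pi)+(\Pi'\gamma\Pi'-\chi\Pi'\gamma\Pi'\chi).
\]
We estimate the three densities in turn.

For $Y\in H^1(\R^3)$, the symbol of $\chi Y\chi$ has $\cH$ norm at most $C\|Y\|_{H^1}$. Hence the density of $\chi(\gamma-\Op(g))\chi$ has $H^{-1}$ norm at most $C\|f-g\|_{\cH'}$. The difference between $\rho_g$ and the density of $\chi\Op(g)\chi$ has Fourier transform $\int(1-\chi_+\chi_-)\hat g\,dk$. This vanishes for $|\xi|\le1/\var$, so the difference is $O(\var^{1+s})$ in $H^{-1}$.

In $\tr(Y\Pi\gamma\chi')$ only the part $Y_>$ of $Y$ with frequencies $|\xi|\ge1/\var$ contributes. Thus
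\[
|\tr(Y\Pi\gamma\chi')|\le\|Y_>\Pi\|_2\|\gamma\chi'\|_2\le C\var\|Y\|_{H^1}\tau .
\]

The last bracket is the difference of two positive operators. Each is bounded by $M$, has bounded kinetic energy, and has trace at most $\tau^2$. By \eqref{LT}, their densities are $O(\tau^{7/6})$ in $H^{-1}$.

Combining these bounds with \eqref{weak} and \eqref{tail}, we find
\[
y'=\|\rho_f-\rho_g\|_{H^{-1}}\le C\big(y+\var d^{-1/14}y+d^{-1/12}y^{7/6}\big).
\]
We have $\var d^{-1/14}\le1$. As long as $y\le d^{1/2}$, the right side is therefore at most $Cy$, which gives $y\le Cd$. Since $d$ is small, a continuity argument extends this to $[0,T]$. Hence
\begin{equation}\label{closed}
\|\rho_f(t)-\rho_g(t)\|_{H^{-1}}+\|f(t)-g(t)\|_{\cH'}\le Cd,
\end{equation}
which contains \eqref{mainrho}.

\medskip\noindent\textbf{Proof of \eqref{mainL2}.}
Let $\ell=d^{1/\sigma}\ge\lambda$. We must show that $\|f-g\|_{L^2}\le C(\|f_0-g_0\|_{L^2}+\ell^s)$.

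Suppose first that $s<1$, so that $d=\ell^{1+s}$. Both evolutions conserve the $L^2$ norm, and so
\[
\|f-g\|_{L^2}^2=\|f_0-g_0\|_{L^2}^2+2\la f_0-g_0,g_0\ra-2\la f-g,g\ra .
\]
The mollification $g_\ell$ of $g(t)$ has compact support, and $\var\le\ell$. By \eqref{moll},
\[
\|g_\ell\|_{\cH}\le C\sum_{i\le4}\var^i\|g_\ell\|_{H^{1+i}}\le C\ell^{s-1}.
\]
Splitting $g=(g-g_\ell)+g_\ell$ and using \eqref{closed}, we get
\[
|\la f-g,g\ra|\le C\ell^s\|f-g\|_{L^2}+C\ell^{2s}.
\]
This also holds at time zero, and the claim follows.

Now let $s\ge1$, so that $\sigma=\max(2,s)$. Let $g^\ell$ solve the Liouville equation with potential $V_\ell$ and datum $g_{0,\ell}$. By Duhamel's formula, \eqref{moll}, \eqref{rhomu} and \eqref{gell}, $\|g-g^\ell\|_{L^2}\le C\ell^s$. Duhamel's formula for the Wigner flow of $V_f$ gives
\[
\|f-g^\ell\|_{L^2}\le\|f_0-g_{0,\ell}\|_{L^2}+\int_0^t\big(\|Q[V_\ell]g^\ell\|_{L^2}+\|\Theta_\var[V_f-V_\ell]g^\ell\|_{L^2}\big)dt'.
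\]
By \eqref{Qrough}, \eqref{gell} and \eqref{Vbounds}, the first integral is at most $C\var^2\ell^{s-3}\le C\ell^s$. By \eqref{closed} and \eqref{rhomu}, $\|\rho_f-\rho_\ell\|_{H^{-1}}\le C\ell^\sigma$. Since $\var^{1/2}\le\ell^{3/4}$, \eqref{Trough} bounds the second integral by
\[
C\ell^\sigma\sum_{i=0}^4\var^{i/2}(1+\ell^{s-1-i})\le C\ell^\sigma(1+\ell^{s-2})\le C\ell^s .
\]
This completes the proof. \qed

\begin{rem}\label{patch}
Let $s<1$, and replace the H\"older assumption on $g_0$ by $\|g_0\|_{L^\infty}+\|g_0\|_{B^s}\le M$. Theorem \ref{main} remains true provided that $\|\nabla^3V_g\|_{L^\infty}\le M$ on $[0,T]$. Indeed, the flow is then Lipschitz, $g(t)$ is bounded in $L^\infty\cap B^s$, and \eqref{rhomu} and \eqref{avg1} still hold. Take $\mu=\lambda$. In place of \eqref{direct}, use \eqref{easy} and the $H^2$ bound of Lemma \ref{sob} for a potential with three bounded derivatives. They give $\|\cE g_{0,\lambda}\|_{H^{-1}}\le C\var^2\lambda^{s-2}=C\lambda^{1+s}$. The present section is unchanged. We do not know whether the condition on $V_g$ can be removed.
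\end{rem}

\section{Proof of Theorem \ref{reg}}\label{s:regular}

Let $a=0$ if $s\ge1$, and $a=1$ if $s<1$. Since $|\hat V_f|,|\hat V_g|\le M|\hat\phi|$, both potentials are bounded in $W^{4,\infty}$, and $\nabla V_f$ is bounded in $H^a$. On $[0,T]$, $g$ is supported in $\{|k|\le R\}$ for some $R\ge M$. Take $\chi$ and $\chi'$ as in Section \ref{s:proof}, and let $m(t)=\tr(\chi'\gamma\chi')$.

We have $m(0)\le m_0$ and
\[
\dot m=\la f-g,\Theta_\var[V_f]\chi'^2\ra+\la g,\Theta_\var[V_f]\chi'^2\ra .
\]
By \eqref{HScomm} applied to derivatives, the first term is at most $C\|f-g\|_{H^{-a}}$. Only frequencies $|\xi|\ge1/\var$ of $V_f$ contribute to the second, which is therefore at most $C\int_{|\xi|\ge1/\var}|\xi||\hat\phi|\le C\var^3$. Next,
\[
\hat\rho_f-\hat\rho_g=\hat\rho_{\chi'\gamma\chi'}+\int(1-\chi'_+\chi'_-)(\hat f-\hat g)\,dk-\int\chi'_+\chi'_-\hat g\,dk .
\]
The first term is bounded by $m$, because $\chi'\gamma\chi'\ge0$. The function $1-\chi'_+\chi'_-$ is bounded in $H^1_k$ uniformly in $\xi$. So the second term is the Fourier transform of a distribution with $H^{-a}$ norm at most $C\|f-g\|_{H^{-a}}$. The third is bounded by $M$ and vanishes for $|\xi|\le1/\var$. Hence $E=\|\nabla(V_f-V_g)\|_{L^\infty}$ satisfies
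\begin{equation}\label{field}
E(t)\le C\Big(m_0+\var^3+\|f-g\|_{H^{-a}}+\int_0^t\|f-g\|_{H^{-a}}\,dt'\Big).
\end{equation}

Let $g^\ell$ now solve the Liouville equation with potential $V_g$ and datum $g_{0,\ell}$. The argument of Lemma \ref{sob} and \eqref{moll} give $\|g^\ell\|_{H^i}\le C(1+\ell^{s-i})$ for $i\le3$, and $\|g-g^\ell\|_{H^{-b}}\le C\ell^{s+b}$ for $b=0,1$. Duhamel's formula for the Wigner flow of $V_f$ and \eqref{easy} yield, for $b\in\{0,a\}$ and $\lambda\le\ell\le1$,
\begin{equation}\label{duh}
\|f-g\|_{H^{-b}}\le C\Big(\|f_0-g_0\|_{H^{-b}}+\ell^{s+b}+(1+\ell^{s+b-1})\int_0^tE\,dt'\Big).
\end{equation}
Take $b=a$ and $\ell=\lambda$. Since $s+a\ge1$, \eqref{field}, \eqref{duh} and Gronwall's lemma give
\[
\|f-g\|_{H^{-a}}+E\le C\big(\|f_0-g_0\|_{H^{-a}}+m_0+\lambda^{s+a}\big).
\]
For $s\ge1$ this is the theorem. For $s<1$, use \eqref{duh} again with $b=0$ and $\ell=\lambda+\|f_0-g_0\|_{H^{-1}}+m_0$. If this $\ell$ exceeds $1$, the theorem follows from conservation of the $L^2$ norm. \qed

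\appendix
\section{Optimality of the rate: proof of Theorem \ref{sharp}}

We perturb a smooth radial solution by an oscillation that has zero density, by symmetry, at all times. The perturbation then evolves linearly. We use the Moyal expansion of a product of Weyl operators and the $L^2$ boundedness of operators with Schwartz symbols \cite[Chapter 4]{Zw}.

\medskip\noindent\textbf{The background.}
Let $b(z)=\exp(-1/(1-|z|^2))$ for $|z|<1$, and $b=0$ otherwise. The symbol of $\Op(b)^2$ is $b^2+\var^2\pi+O(\var^4)$, where $\pi$ is a quadratic form in the second derivatives of $b$. Hence $b_1=-\pi/(2b)$ belongs to $C_c^\infty$. The operator $B=\Op(b+\var^2b_1)$ is self-adjoint and uniformly bounded, and the symbol of $B^2$ is $b^2+O(\var^4)$ in the Schwartz space. All terms of its expansion are supported in $|z|\le1$, so $\tr(\mathbf 1_{|p|>2}B^2)=O(\var^n)$ for every $n$.

Let $\bar f$ and $\bar g$ be the Hartree and Vlasov solutions with data $B^2$ and $b^2$. By uniqueness they are invariant under $O(3)$, acting simultaneously on $x$ and $k$. The solution $\bar g$ is smooth. Put $\bar V=V_{\bar g}$ and $W=V_{\bar f}-\bar V$. By \eqref{mainrho} with $s=3$,
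\begin{equation}\label{bg}
\|\rho_{\bar f}-\rho_{\bar g}\|_{H^{-1}}\le C\var^2 .
\end{equation}

\medskip\noindent\textbf{The perturbation.}
Since $\nabla\Delta\bar V=\mp\nabla\rho_{\bar g}$, we can choose $\vartheta=\vartheta(|z|)\in C_c^\infty(\{|z|<1\})$ such that
\[
A_0=b^2\vartheta\,(x\times k)_3\quad\text{satisfies}\quad A_0\,\nabla^3\bar V(0,x)[k,k,k]\not\equiv0 .
\]
Let $\lambda\le\ell\le\ell_0$, with $\ell_0$ a small constant. Let $\Sigma$ be the self-adjoint part of the bounded operator $\Op(\vartheta\,(x\times k)_3)\cos(p^2/\ell)$, and set
\[
\gamma_0=B(1+\ell^s\Sigma)B .
\]
Then $0\le\gamma_0\le2B^2$. In the Moyal expansion of the symbol of $B\Sigma B$, each order gains a factor $\var/\ell\le\var^{1/3}$. Let $h_0$ be the sum of sufficiently many terms. It is real, is supported in the support of $\vartheta$, and differs from that symbol by $O(\var^4)$ in $L^2$. Moreover
\[
h_0=A_0\cos(|k|^2/\ell)+h_0',\qquad\|\nabla^ih_0'\|_{L^\infty}\le C_i(\var/\ell)\ell^{-i}.
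\]
Put $g_0=b^2+\ell^sh_0$. For small $\ell_0$ it is nonnegative and bounded in $C^s$. The hypotheses of Theorem \ref{main} hold, and $\|f_0-g_0\|_{L^2}+m_0^{1/2}\le C\var^4$.

Both $h_0$ and the symbol of $B\Sigma B$ are invariant under rotations about the third axis, and odd under $(x_1,k_1)\mapsto(-x_1,-k_1)$. The linear flows of radial potentials preserve these symmetries. A density with both symmetries vanishes, because an axisymmetric function of $x$ is even in $x_1$. By uniqueness,
\[
f=\bar f+\ell^sh^q,\qquad g=\bar g+\ell^sh^c,
\]
where $h^q$ is the Wigner evolution of the symbol of $B\Sigma B$ with potential $V_{\bar f}$, and $h^c=h_0\circ\Phi_t^{-1}$, with $\Phi_t$ now the flow of $\bar V$. Even and odd functions are orthogonal, so
\begin{equation}\label{orth}
\|f-g\|_{L^2}\ge\ell^s\|e\|_{L^2},\qquad e=h^q-h^c .
\end{equation}

\medskip\noindent\textbf{The lower bound.}
Let $\varkappa=\var^2\ell^{-3}\le1$, $Q=Q[\bar V]$, $S=|k|^2\circ\Phi_t^{-1}$ and $A=A_0\circ\Phi_t^{-1}$. Taylor's formula in \eqref{theta} gives, in $L^2$,
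\[
Qh^c=\varkappa\big(\Omega(t)\sin(S/\ell)+O(\ell+\var/\ell)\big),\qquad\Omega=\tfrac1{24}A\,\nabla^3\bar V[\nabla_kS,\nabla_kS,\nabla_kS].
\]
The function $\Omega$ is smooth and independent of $\var$ and $\ell$, and $\Omega(0)\not\equiv0$. Let $\psi=(\Omega(0)\sin(|k|^2/\ell))\circ\Phi_t^{-1}$. By continuity in time and the Riemann--Lebesgue lemma, there are $c,t_1>0$ such that
\[
\la Qh^c,\psi\ra\ge c\varkappa\qquad\text{for }t\le t_1
\]
when $\ell_0$ and $\var$ are small.

Both $h^c$ and $\psi$ have derivatives of order $i$ bounded by $C\ell^{-i}$. By \eqref{easy}, $Qh^c$ and $Q\psi$ are $O(\varkappa)$ in $L^2$. By \eqref{Trough} and \eqref{bg}, $\Theta_\var[W]h^c$ and $\Theta_\var[W]\psi$ are $O(\var^2\ell^{-2})=O(\ell\varkappa)$. The error solves
\[
\pa_te+k\cdot\nabla_xe+\Theta_\var[V_{\bar f}]e=-(Q+\Theta_\var[W])h^c ,
\]
so $\|e(t)\|_{L^2}\le C(t\varkappa+\var^4)$, and
\[
\frac d{dt}\la e,\psi\ra=-\la(Q+\Theta_\var[W])h^c,\psi\ra+\la e,(Q+\Theta_\var[W])\psi\ra .
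\]
Therefore $|\la e,\psi\ra(t)|\ge(c-C\ell-Ct)\,t\varkappa-C\var^4$. Fix $t_0$ and $\ell_0$ small. By \eqref{orth}, for all small $\var$,
\[
\|f(t_0)-g(t_0)\|_{L^2}\ge c'\var^2\ell^{s-3}.
\]
The choice $\ell=\lambda$ gives $c'\var^{2s/3}$. The choice $\ell=\ell_0$ gives a multiple of $\var^2$, with $g_0$ bounded in every $C^n$. \qed

\end{document}
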